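\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\V}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lS}{\mathbb{S}}
\newcommand{\lZ}{\mathbb{Z}}
\newcommand{\lQ}{\mathbb{Q}}
\newcommand{\lC}{\mathbb{C}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\udim}{\operatorname{\underline{dim}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
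\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\tr}{tr}

\title[Exceptional representations and Picard groups]{Exceptional representations and Picard groups of quivers in stable homotopy theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the exceptional representations of a Dynkin quiver in an arbitrary presentably symmetric monoidal stable $\infty$-category. Locally, they are tensor products of invertible objects with spectral lifts of the root representations. This determines the Picard group of a Dynkin quiver for all such coefficients, and the resulting formula characterizes Dynkin quivers. Over connective ring spectra the formula holds for all trees. In particular, the split epimorphism from the spectral to the derived Picard groupoid, found by Groth and \v{S}\v{t}ov\'{\i}\v{c}ek in type~$A$ and extended to trees by S\'anchez, is an isomorphism.

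Finally, we identify the spectral Picard group of any finite acyclic quiver with the derived Picard group of its integral path algebra, and we compute this group.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Over a field $k$, the derived category of a finite acyclic quiver $Q$ and its symmetries are known in great detail. If $Q$ is Dynkin, then by the theorems of Gabriel \cite{Gab72} and Happel \cite{Hap88} the indecomposable objects are indexed, up to suspension, by the positive roots. For all $Q$ and algebraically closed $k$, Miyachi and Yekutieli \cite{MY01} computed the derived Picard group $\Pic_k(Q)$ of invertible complexes of bimodules. When $Q$ is a tree, it is the group of symmetries of a part of the Auslander--Reiten quiver.

Groth and \v{S}\v{t}ov\'{\i}\v{c}ek \cite{GS16} discovered that in type $A$ these symmetries come from invertible bimodules over the sphere spectrum, so that they act on representations in every stable homotopy theory. They proved that the homomorphism
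\begin{equation}\label{eq:compare}
k\otimes-\colon\Pic_{\Sp}(Q)\to\Pic_k(Q)
\end{equation}
from the spectral Picard group is a split epimorphism, and they left open whether it is an isomorphism \cite[\S12]{GS16}. The strongest later result known to us is due to S\'anchez \cite{San25}. For any $Q$ and any connective $\mathbb{E}_\infty$-ring $A$, he realizes the symmetries of the Auslander--Reiten quiver as a split subgroup of $\Pic_A(Q)$, and he shows that \eqref{eq:compare} is a split epimorphism for all trees. These theorems construct invertible bimodules. Our aim is to determine all of them.

As coefficients we allow any presentably symmetric monoidal stable $\infty$-category~$\V$. Let $\one$ be its unit and let $R=\pi_0\operatorname{End}(\one)$. For the purposes of this introduction, assume that $\Spec R$ is connected. A representation of $Q$ in $\V$ is \emph{exceptional} if its values are dualizable and its endomorphism object is $\one$. Our first result is a version of Gabriel's theorem which needs no further hypothesis on $\V$ (Theorem~\ref{thm:gabriel}). For a Dynkin quiver, the exceptional representations are precisely the objects
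\[
L\otimes M_\alpha,\qquad L\in\Pic(\V),\quad \alpha\text{ a positive root},
\]
where $M_\alpha$ is a fixed lift to spectra of the indecomposable representation with dimension vector $\alpha$.

From this we deduce that for every Dynkin quiver and every such $\V$ there is an isomorphism
\begin{equation}\label{eq:main}
\Pic_\V(Q)\cong\big(\Pic(\V)\times\Pic_{\Sp}(Q)\big)\big/\big\langle(\Sigma^{-1}\one,\Sigma)\big\rangle .
\end{equation}
The same formula holds for every tree if $\V$ consists of the modules over a connective $\mathbb{E}_\infty$-ring. Both statements are part of Theorem~\ref{thm:picard}, which also covers disconnected $\Spec R$. It follows that \eqref{eq:compare} is an isomorphism for all trees and all fields, and likewise for Picard groupoids (Corollary~\ref{cor:iso}). This answers the question of Groth and \v{S}\v{t}ov\'{\i}\v{c}ek and makes the right-hand side of \eqref{eq:main} explicit.

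If $Q$ is not a tree, then the correct comparison is with the integers. We show that $\Pic_A(Q)\cong\Pic_{\pi_0A}(Q)$ for all acyclic $Q$ and all connective $A$ (Theorem~\ref{thm:connective}), and we compute $\Pic_{\Sp}(Q)$ (Corollary~\ref{cor:explicit}). Some restriction on the coefficients is unavoidable here, because \eqref{eq:main} holds for all $\V$ only if $Q$ is Dynkin (Theorem~\ref{thm:sharp}). We do not determine the Picard groups of non-Dynkin quivers over non-connective ring spectra.

The closest precursor of Theorem~\ref{thm:gabriel} is Crawley-Boevey's classification of rigid and exceptional lattices over path algebras with coefficients in a commutative ring \cite{CB96,CB23}; see also Iyama--Kimura \cite{IK25}. Over a ring one can argue by passing to residue fields, and this is also how we treat connective ring spectra. A general $\V$, such as the modules over $KU$, has no monoidal functor to the derived category of a field. We use instead the categorical dimensions of a representation, which lie in $R$. A trace computation (Lemma~\ref{lem:trace}) shows that they control the splitting of the mesh triangles. This is an elementary relative of the links between traces and almost split sequences found by Benson--Carlson \cite{BC86} and, for path algebras over a field, by Herschend--Minamoto \cite{HM24} (see also \cite{Min26}). We combine it with an induction along reflections modelled on the proof of Gabriel's theorem by Bern\v{s}te\u{\i}n, Gel$'$fand, and Ponomarev \cite{BGP73}.

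The paper is arranged as follows. In \S\ref{sec:review} we review representations and bimodules with coefficients, and in \S\ref{sec:reflection} we study the spectral representations produced by reflection functors. Exceptional representations of Dynkin quivers are classified in \S\ref{sec:gabriel}. We compute Picard groups of trees in \S\ref{sec:trees} and of general acyclic quivers in \S\ref{sec:acyclic}. In \S\ref{sec:sharp} we show that the Dynkin condition is necessary.

\section{Review of representations with coefficients}\label{sec:review}

This section fixes notation and collects the formal properties of representations used later. We work with stable $\infty$-categories \cite{HA} and write $[X,Y]$ for homotopy classes of maps. A \emph{suspension} of $X$ is an object $\Sigma^mX$ with $m\in\lZ$. All quivers are finite, connected and acyclic, and have at least one arrow. A \emph{tree} is a quiver whose underlying graph, with multiple edges retained, is a tree.

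A \textbf{coefficient category} is a presentably symmetric monoidal stable $\infty$-category $\V$. The commutative ring $R=[\one,\one]$ acts on all groups $[X,Y]$ in $\V$, and $k(\fp)$ denotes its residue field at a prime $\fp$. \emph{Base change} refers to a colimit preserving symmetric monoidal functor between coefficient categories. Every $\V$ is tensored over the $\infty$-category $\Sp$ of spectra, and base change from $\Sp$ is $X\mapsto\one\otimes X$.

Finite partitions of $\Spec R$ into open sets correspond to decompositions $\V\simeq\V_1\times\dots\times\V_r$, and all our constructions decompose accordingly. A statement holds \textbf{locally} if it holds in each factor of some such decomposition. We call $\V$ \textbf{connected} if $\Spec R$ is nonempty and connected.

A dualizable object $W\in\V$ has a dimension $\dim W\in R$, the trace of its identity. Dimensions are multiplicative, invariant under duality, and additive on cofiber sequences \cite{May01,GPS14}. In $\Sp$ they are Euler characteristics.

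We identify a quiver $Q$ with the nerve of its free category and put $\V^Q=\Fun(Q,\V)$. Objects of $\Sp^Q$ are called \emph{spectral representations}. The inclusion of the one-dimensional simplicial set $Q$ into this nerve is a categorical equivalence, which has the following standard consequence.
\begin{itemize}
\item[(F)] For any $\infty$-category $\mathcal C$, every functor $Q\to h\mathcal C$ lifts to $\mathcal C$. Two functors $Q\to\mathcal C$ are isomorphic if they become isomorphic in $h\mathcal C$.
\end{itemize}

The $\infty$-category $\V^Q$ is tensored over $\V$ and has mapping objects $\hom(X,Y)\in\V$. For a vertex $i$, let $P_i$ be the representation whose value at $j$ is the sum of copies of $\one$ indexed by the paths from $i$ to $j$. Then $\hom(P_i,X)\cong X_i$, and an arrow $a\colon i\to j$ induces $P_a\colon P_j\to P_i$. Every $X$ has a standard resolution by a cofiber sequence
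\begin{equation}\label{eq:resolution}
\bigoplus_{a\colon i\to j}X_i\otimes P_j\to\bigoplus_i X_i\otimes P_i\to X.
\end{equation}
Correspondingly, there is a fiber sequence
\begin{equation}\label{eq:hom}
\hom(X,Y)\to\bigoplus_i\hom(X_i,Y_i)\to\bigoplus_{a\colon i\to j}\hom(X_i,Y_j).
\end{equation}
The $a$-component of the second map is the difference of postcomposition with $Y_a$ and precomposition with $X_a$.

\begin{defn}
A representation $X\in\V^Q$ is \textbf{perfect} if all $X_i$ are dualizable. Its \textbf{dimension vector} is then $\udim X=(\dim X_i)_i$. A perfect representation $E$ is \textbf{exceptional} if the unit $\one\to\hom(E,E)$ is an isomorphism.
\end{defn}

By \eqref{eq:hom}, for perfect $X$ and $Y$ the object $\hom(X,Y)$ is dualizable and is compatible with base change. Hence base change preserves exceptional representations. For exceptional $E$, taking dimensions in \eqref{eq:hom} gives
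\begin{equation}\label{eq:tits}
q(\udim E)=1,\qquad\text{where}\quad q(x)=\sum_i x_i^2-\sum_{a\colon i\to j}x_ix_j .
\end{equation}

\begin{lem}
A $\V$-linear equivalence $\V^Q\to\V^{Q'}$ preserves perfect and exceptional representations.
\end{lem}
\begin{proof}
Such an equivalence preserves mapping objects. It is therefore enough to show that $X$ is perfect if and only if $W\otimes\hom(X,Y)\to\hom(X,W\otimes Y)$ is invertible for all $W\in\V$ and $Y\in\V^Q$. Necessity follows from \eqref{eq:hom}. Conversely, let $I_i$ be the right Kan extension of $\one$ from the vertex $i$. Since $Q$ has finitely many paths, $\hom(X,W\otimes I_i)\cong\hom(X_i,W)$. The condition thus gives $W\otimes\hom(X_i,\one)\cong\hom(X_i,W)$ for all $W$, so $X_i$ is dualizable.
\end{proof}

Restriction to the $P_i$ identifies colimit preserving $\V$-linear functors $T\colon\V^Q\to\V^{Q'}$ with \textbf{bimodules}, that is, with diagrams $Q\op\to\V^{Q'}$, $i\mapsto T_i=TP_i$. We use the same letter for a functor and its bimodule. Composition of functors corresponds to the tensor product of bimodules, formed by a coend over $Q$. If all $T_i$ are perfect, then $T$ preserves perfect representations by \eqref{eq:resolution}.

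Let $\Pic_\V(Q',Q)$ be the set of isomorphism classes of invertible bimodules, or equivalently of $\V$-linear equivalences $\V^Q\to\V^{Q'}$. These sets form the \textbf{Picard groupoid}, and $\Pic_\V(Q)=\Pic_\V(Q,Q)$ is the \textbf{Picard group}. It is the group attached in \cite{GS16} to the homotopy derivator of $\V$. For the modules $\V=\Mod_A$ over an $\mathbb{E}_\infty$-ring we write $\Pic_A(Q)$. For an ordinary commutative ring $A$ we have $\Mod_A=\D(A)$, and $\Pic_A(Q)$ is the derived Picard group of the path algebra over $A$.

\section{Reflection functors and spectral representations}\label{sec:reflection}

We now lift the preprojective and preinjective representations to spectra, and show that these lifts can be recognized after any nonzero base change.

Let $v$ be a sink of $Q$, and let $\sigma_vQ$ be obtained by reversing the arrows at $v$. There is an equivalence $s_v^+\colon\Sp^Q\to\Sp^{\sigma_vQ}$, the \textbf{reflection functor}, which keeps the values at the vertices different from $v$ and replaces $X_v$ by the fiber of $\bigoplus_{u\to v}X_u\to X_v$ \cite{GS18,DJW21}. Its base change to $\V$ is a $\V$-linear equivalence with the same description. On dimension vectors it acts by the simple reflection at $v$.

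Number the vertices $v_1,\dots,v_n$ so that each arrow lowers the index, and extend the numbering to $\lZ$ by $v_{t+n}=v_t$. Define quivers $Q^t$ and equivalences $\Psi_t\colon\V^Q\to\V^{Q^t}$ for all $t\in\lZ$ by
\[
Q^1=Q,\qquad Q^{t+1}=\sigma_{v_t}Q^t,\qquad \Psi_1=\id,\qquad\Psi_{t+1}=s_{v_t}^+\Psi_t .
\]
Here $v_t$ is a sink of $Q^t$ and $Q^{t+n}=Q^t$. Taking $\V=\Sp$, we put
\[
M_t=\Psi_t^{-1}(P_{v_t})\in\Sp^Q,\qquad\alpha_t=\udim M_t\in\lZ^n.
\]
Each $M_t$ is exceptional. For arbitrary $\V$ and $X\in\V^Q$ we write
\[
X(t)=\hom(\one\otimes M_t,X)\cong(\Psi_tX)_{v_t}.
\]
A reflection changes only one value. Hence
\begin{equation}\label{eq:slice}
(\Psi_tX)_{v_s}\cong X(s)\quad\text{and}\quad\Psi_tM_s\cong P_{v_s}\qquad\text{for }t\le s<t+n.
\end{equation}
In particular, $M_1,\dots,M_n$ are the representations $P_i$. An arrow $a\colon v_s\to v_t$ of $Q^t$, with $t<s<t+n$, gives a map $m_a=\Psi_t^{-1}(P_a)\colon M_t\to M_s$. The structure map of $\Psi_tX$ along $a$ is $m_a^*\colon X(s)\to X(t)$.

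Finally, $\Psi_t$ acts on dimension vectors by a matrix $w_t\in\mathrm{GL}_n(\lZ)$ which does not depend on $\V$. Since $v_t$ is a sink of $Q^t$, the representation $P_{v_t}$ is concentrated at $v_t$. So $w_t\alpha_t$ is the standard basis vector at $v_t$.

\begin{lem}\label{lem:recognize}
A representation $X\in\V^Q$ is isomorphic to $L\otimes M_t$ for some $L\in\V$ if and only if $X(s)=0$ for $t<s<t+n$. In that case $L\cong X(t)$, and $L$ is invertible if $X$ is exceptional.
\end{lem}
\begin{proof}
By \eqref{eq:slice}, the vanishing condition says that $\Psi_tX$ is concentrated at $v_t$. This holds if and only if the counit $X(t)\otimes P_{v_t}\to\Psi_tX$ is invertible, and it holds for every $L\otimes P_{v_t}$. If $X$ is exceptional, then $L$ is dualizable and $\one\cong\hom(L,L)\cong L^\vee\otimes L$.
\end{proof}

For a field $k$, the homotopy category of perfect objects in $\D(k)^Q$ is the bounded derived category $D^b(kQ)$ of finite dimensional representations. Let $\tau$ be its Auslander--Reiten translation. We need the following classical facts; see \cite{Gab72,BGP73,Rin78} and \cite[Chapter~I]{Hap88}.
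\begin{itemize}
\item[(C1)] Every indecomposable object of $D^b(kQ)$ is a suspension of a module, and $k\otimes M_{t+n}\cong\tau^{-1}(k\otimes M_t)$.
\item[(C2)] Let $Q$ be Dynkin. Then $q$ is positive definite, and the roots, that is, the vectors with $q=1$, are the $\pm\alpha_t$. The homological degree in which $k\otimes M_t$ is concentrated tends to $\infty$ with $t$.
\item[(C3)] If $Q$ is not Dynkin, then the $k\otimes M_t$ with $t\ge1$ are modules with pairwise distinct dimension vectors.
\item[(C4)] Let $k$ be algebraically closed. The suspensions of the $k\otimes M_t$ are exactly the vertices of those components of the Auslander--Reiten quiver of $D^b(kQ)$ which have finitely many $\tau$-orbits. Thus this class of objects is respected by $k$-linear triangle equivalences $D^b(kQ)\to D^b(kQ')$.
\end{itemize}

\begin{lem}\label{lem:spheres}
Let $E\in\Sp^Q$ be exceptional, let $t\in\lZ$, and let $\V$ be a nonzero coefficient category.
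\begin{enumerate}
\item There are $m\in\lZ$ and $r\ge0$ with $E(t)\cong(\Sigma^m\lS)^{\oplus r}$.
\item If $\one\otimes E(t)$ is zero in $\V$, then $E(t)=0$. If it is invertible, then $E(t)$ is a sphere.
\item If $\one\otimes E\cong L\otimes M_t$ for some $L\in\V$, or if $\udim E=\pm\alpha_t$, then $E$ is a suspension of $M_t$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) For any field $k$, the object $k\otimes\Psi_tE$ has endomorphism ring $k$, so it is a suspension of a module by (C1). Therefore $H_*(E(t);k)$ is concentrated in one degree. Its dimension is the absolute value of the Euler characteristic, and hence does not depend on $k$. By the universal coefficient theorem, $H_*(E(t);\lZ)$ is free and concentrated in one degree. The claim follows from the Hurewicz and Whitehead theorems for the finite spectrum $E(t)$.

(ii) The endomorphism ring of $\one\otimes E(t)$ is the ring of $r\times r$ matrices over $R\neq0$. It is zero only for $r=0$, and it is isomorphic to $R$ only for $r=1$.

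(iii) Let $t<s<t+n$. In the first case $\one\otimes E(s)=0$. In the second case $E(s)$ has Euler characteristic zero, as we see by applying $w_t$. By (i) and (ii), $E(s)=0$ in both cases. Lemma~\ref{lem:recognize} shows that $E$ is the tensor product of $M_t$ with an invertible spectrum, which is a sphere.
\end{proof}

For a Dynkin quiver and a positive root $\alpha$, we fix an index $t$ with $\alpha_t=\pm\alpha$ and put $M_\alpha=M_t$. By Lemma~\ref{lem:spheres}(iii), a different choice only suspends $M_\alpha$.

\section{Exceptional representations of Dynkin quivers}\label{sec:gabriel}

In this section $\V$ is an arbitrary coefficient category. Over a field, an indecomposable representation is either concentrated at a given sink or maps onto its value there. The following lemma replaces this dichotomy. It holds for every quiver.

\begin{lem}\label{lem:trace}
Let $E\in\V^Q$ be exceptional, let $v$ be a sink, and let $f\colon\bigoplus_{u\to v}E_u\to E_v$ be the canonical map. For every vertex $j\ne v$, the endomorphism $\dim(E_j)\cdot\id$ of $E_v$ factors through $f$.
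\end{lem}
\begin{proof}
Let $p\colon E_v\to C$ be the cofiber of $f$. The object $C$ is dualizable. Consider the map
\[
\hom(C,E_v)\to\bigoplus_i\hom(E_i,E_i)
\]
whose component at $v$ is $p^*$ and whose other components vanish. Since $v$ is a sink and $pf=0$, its composite with the second map of \eqref{eq:hom} is zero. It therefore lifts to a map
\[
\nu\colon\hom(C,E_v)\to\hom(E,E)\cong\one .
\]
The composite $\one\cong\hom(E,E)\to\hom(E_i,E_i)$ is the unit $\eta_i$. Thus $\eta_v\nu=p^*$ and $\eta_j\nu=0$. Let $\tr_i\colon\hom(E_i,E_i)\cong E_i^\vee\otimes E_i\to\one$ be the evaluation, so that $\tr_i\eta_i=\dim E_i$. We obtain
\[
\tr_v\circ\, p^*=\dim(E_v)\cdot\nu\qquad\text{and}\qquad\dim(E_j)\cdot\nu=0 .
\]
Hence $\dim(E_j)$ annihilates $\tr_v\circ\, p^*$. Under the $R$-linear bijection $[C^\vee\otimes E_v,\one]\cong[E_v,C]$, the map $\tr_v\circ\, p^*$ corresponds to $p$. So $\dim(E_j)\cdot p=0$, which means that $\dim(E_j)\cdot\id$ lifts along $f$.
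\end{proof}

We also need to know that roots remain distinguishable in every characteristic.

\begin{lem}\label{lem:roots}
Let $Q$ be Dynkin and let $k$ be a field. If two roots $\alpha,\beta$ have proportional images in $k^n$, then $\beta=\pm\alpha$.
\end{lem}
\begin{proof}
Both images are nonzero because $q=1$ on them. If $\beta=c\alpha$ in $k^n$, then $c^2=1$. After changing the sign of $\beta$, we may assume that $\alpha-\beta$ vanishes in $k^n$. This settles characteristic zero. In characteristic $p>0$, write $\alpha-\beta=p\gamma$ with $\gamma\in\lZ^n$. The parallelogram law gives
\[
p^2q(\gamma)+q(\alpha+\beta)=4.
\]
As $q$ is integral and positive definite, either $\gamma=0$ or $\alpha+\beta=0$.
\end{proof}

\begin{thm}\label{thm:gabriel}
Let $Q$ be a Dynkin quiver, let $\V$ be a coefficient category, and let $E\in\V^Q$ be exceptional. There is a unique decomposition $\V\simeq\prod_\alpha\V_\alpha$, indexed by the positive roots and with zero factors allowed, such that the component of $E$ in $\V_\alpha^Q$ is isomorphic to $L_\alpha\otimes M_\alpha$ for an invertible object $L_\alpha\in\V_\alpha$.

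In particular, for connected $\V$ the assignment $(L,\alpha)\mapsto L\otimes M_\alpha$ is a bijection from pairs of an element of $\Pic(\V)$ and a positive root to isomorphism classes of exceptional representations.
\end{thm}
\begin{proof}
Put $d=\udim E\in R^n$, and let $d(\fp)$ be its image in $k(\fp)^n$. By \eqref{eq:tits}, $d(\fp)\neq0$ for every prime $\fp$. For a root $\alpha$, let
\[
Z_\alpha=Z_{-\alpha}=\{\fp\in\Spec R\mid d(\fp)\in k(\fp)\cdot\alpha\}.
\]
This set is closed, being defined by the vanishing of $2\times2$ minors. By Lemma~\ref{lem:roots}, the sets attached to distinct positive roots are disjoint. Applying $w_t$ and using \eqref{eq:slice}, we find
\begin{equation}\label{eq:Z}
\fp\in Z_{\alpha_t}\iff\dim E(s)\in\fp\ \text{ for all }t<s<t+n .
\end{equation}
We call a map in $\V$ \emph{$\fp$-null} if it is annihilated by an element of $R\setminus\fp$. Such maps are closed under sums and under composition with arbitrary maps.

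\smallskip
\emph{Claim.} Let $\fp$ be a prime, and let $t_0$ be an integer such that $\fp\notin Z_\beta$ for all roots $\beta\ne\pm\alpha_{t_0}$. Then the identity of $E(s)$ is $\fp$-null for $t_0<s<t_0+n$.
\smallskip

Fix such an $s$. We show by descending induction on $t\ge s$ that, for every map $g\colon M_s\to M_t$ in $\Sp^Q$, the induced map $g^*\colon E(t)\to E(s)$ is $\fp$-null. The claim is the case $t=s$, $g=\id$.

The homotopy classes of such maps $g$ form the group $\pi_0(M_t(s))$. By Lemma~\ref{lem:spheres}(i), the spectrum $M_t(s)$ is a sum of spheres. By (C2) for $k=\lQ$, its rational homology lies in positive degrees when $t$ is large. Thus $g=0$ for all large $t$, and the induction can start.

For the inductive step, suppose first that $\alpha_t=\pm\alpha_{t_0}$. Then $M_t$ is a suspension of $M_{t_0}$ by Lemma~\ref{lem:spheres}(iii). Since $M_{t_0}(s)=0$ by Lemma~\ref{lem:recognize}, we again have $g=0$.

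Otherwise $\fp\notin Z_{\alpha_t}$. By \eqref{eq:Z} there is an $s'$ with $t<s'<t+n$ such that $r=\dim E(s')$ does not lie in $\fp$. Lemma~\ref{lem:trace}, applied to $\Psi_tE$, the sink $v_t$ and the vertex $v_{s'}$, gives
\[
r\cdot\id_{E(t)}=\sum_a m_a^*\circ\varphi_a .
\]
Here the sum runs over the arrows $a\colon v_{t_a}\to v_t$ of $Q^t$, with $t<t_a<t+n$, and the $\varphi_a$ are maps $E(t)\to E(t_a)$. Consequently
\[
r\cdot g^*=\sum_a(m_ag)^*\circ\varphi_a .
\]
Each $(m_ag)^*$ is $\fp$-null by induction. Hence so is $g^*$, and the claim is proved.

\smallskip
Now let $\fp$ be any prime. It lies in $Z_\alpha$ for at most one positive root, so by (C2) some $t_0$ satisfies the hypothesis of the claim. If $r\notin\fp$ annihilates the identity of $E(s)$, then $r\dim E(s)=0$ and so $\dim E(s)\in\fp$. By \eqref{eq:Z} we conclude that $\fp\in Z_{\alpha_{t_0}}$. The finitely many disjoint closed sets $Z_\alpha$ therefore cover $\Spec R$. They are thus open and define a decomposition $\V\simeq\prod_\alpha\V_\alpha$.

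Passing to one factor, assume that $Z_\alpha=\Spec R$, and let $M_\alpha=M_{t_0}$. The claim now applies to this $t_0$ and every prime. For $t_0<s<t_0+n$, the annihilator of the identity of $E(s)$ is contained in no prime, so $E(s)=0$. By Lemma~\ref{lem:recognize}, $E\cong L_\alpha\otimes M_\alpha$ with $L_\alpha$ invertible.

Conversely, on any factor where $E\cong L\otimes M_\alpha$ we have $d=\pm\dim(L)\,\alpha$, so the corresponding open set is contained in $Z_\alpha$. This proves uniqueness of the decomposition. The last assertion follows because $L\otimes M_\alpha$ is exceptional for invertible $L$ and determines $L$ by Lemma~\ref{lem:recognize}.
\end{proof}

\section{Picard groups of trees}\label{sec:trees}

We next show that equivalences between trees descend to the sphere spectrum, up to an invertible object. We first control the images of the $P_i$ and then the maps between them. For a second quiver $Q'$, we denote by $n'$, $P'_i$ and $M'_t$ the corresponding data.

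\begin{defn}
A $\V$-linear equivalence $F\colon\V^Q\to\V^{Q'}$ is \textbf{transjective} if for every vertex $i$ there are an invertible $L_i\in\V$ and an integer $t_i$ with $FP_i\cong L_i\otimes M'_{t_i}$.
\end{defn}

Let $A$ be a connective $\mathbb{E}_\infty$-ring, let $A_0=\pi_0A$, and let $N$ be a dualizable $A$-module. Then $N$ is bounded below, so $N$ and the perfect complex $A_0\otimes_AN$ have the same lowest nonzero homotopy group. This gives two familiar forms of Nakayama's lemma.
\begin{itemize}
\item[(N1)] If $A_0\otimes_AN$ is connective, then $\pi_0N\to\pi_0(A_0\otimes_AN)$ is bijective. If $A_0\otimes_AN=0$, then $N=0$.
\item[(N2)] The primes $\fp$ with $k(\fp)\otimes_AN=0$ form an open subset of $\Spec A_0$. If this subset is all of $\Spec A_0$, then $N=0$.
\end{itemize}

\begin{prop}\label{prop:transjective}
Let $Q,Q'$ be quivers. Suppose that $Q'$ is Dynkin, or that $\V=\Mod_A$ for a connective $\mathbb{E}_\infty$-ring $A$. Then every $\V$-linear equivalence $F\colon\V^Q\to\V^{Q'}$ is locally transjective.
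\end{prop}
\begin{proof}
Finitely many decompositions have a common refinement, so it suffices to treat one exceptional representation $E=FP_i$. The Dynkin case is Theorem~\ref{thm:gabriel}. In the connective case, put
\[
U_t=\{\fp\mid k(\fp)\otimes_AE(s)=0\text{ for }t<s<t+n'\}.
\]
This set is open by (N2). By Lemma~\ref{lem:recognize}, it consists of the primes for which $k(\fp)\otimes_AE$ is a suspension of $k(\fp)\otimes M'_t$. Applying (C4) to the base change of $F$ to an algebraic closure of $k(\fp)$, we see that the $U_t$ cover $\Spec A_0$.

If $U_t$ meets $U_{t'}$, then $M'_{t'}$ is a suspension of $M'_t$ by Lemma~\ref{lem:spheres}(iii), and so $U_t=U_{t'}$. The distinct nonempty sets $U_t$ thus form an open partition, which is finite by quasi-compactness. On the factor corresponding to $U_t$, (N2) gives $E(s)=0$ for $t<s<t+n'$, and Lemma~\ref{lem:recognize} applies.
\end{proof}

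\begin{prop}\label{prop:descent}
Let $Q,Q'$ be trees, let $\V\neq0$, and let $F\colon\V^Q\to\V^{Q'}$ be a $\V$-linear equivalence such that $F$ and $F^{-1}$ are transjective. Then $F\cong L\otimes T$ for some $L\in\Pic(\V)$ and $T\in\Pic_{\Sp}(Q',Q)$.
\end{prop}
\begin{proof}
Write $FP_i\cong L_i\otimes M'_{t_i}$. We proceed in three steps.

\emph{Construction of $T$.} Choose a vertex $i_0$ and put $L=L_{i_0}$ and $T_{i_0}=M'_{t_{i_0}}$. Moving outwards from $i_0$ one edge at a time, we construct
\begin{itemize}
\item suspensions $T_i$ of $M'_{t_i}$ and isomorphisms $\phi_i\colon FP_i\to L\otimes T_i$, and
\item for each arrow $a\colon i\to j$, a map $T_a\colon T_j\to T_i$ which defines an isomorphism $\lS\to\hom(T_j,T_i)$ and satisfies $\phi_i\circ FP_a=(L\otimes T_a)\circ\phi_j$ up to homotopy.
\end{itemize}
Suppose that $i$ has been treated and that $j$ is the new vertex; the other case is symmetric. Since $a$ is the only path from $i$ to $j$, we have
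\[
\one\cong\hom(FP_j,FP_i)\cong L_j^{-1}\otimes L\otimes\hom(M'_{t_j},T_i).
\]
By Lemma~\ref{lem:spheres}(ii), $\hom(M'_{t_j},T_i)\cong\Sigma^m\lS$ for some $m$, and then $L_j\cong\Sigma^mL$. Put $T_j=\Sigma^mM'_{t_j}$. Choose an isomorphism $\phi_j$ and a generator $T_a$ of $[T_j,T_i]\cong\lZ$. Both $\phi_i\circ FP_a\circ\phi_j^{-1}$ and $L\otimes T_a$ generate the free $R$-module $[L\otimes T_j,L\otimes T_i]$ of rank one. Rescaling $\phi_j$ by a unit makes them equal. By (F), these data define a spectral bimodule $T$ with $F\cong L\otimes T$.

\emph{The functor $T$ is fully faithful.} The $P_l$ are compact generators and the $T_l$ are compact. It therefore suffices to show that all maps
\[
\theta_{l,i}\colon\hom(P_l,P_i)\to\hom(T_l,T_i)
\]
are isomorphisms of spectra. They become so in $\V$, because $\one\otimes T\cong L^{-1}\otimes F$. If there is no path from $i$ to $l$, then the source is zero, and so is the target by Lemma~\ref{lem:spheres}(ii). If there is a path, it is unique, and we use induction on its length. For length at most one, the assertion holds by construction.

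Let a longer path begin with $a\colon i\to j$, and let $C$ be the cofiber of $P_a$. Then $C_j=C_l=0$ and $C_i\cong\lS$, whence $\hom(C,C)\cong\hom(P_i,C)\cong\lS$ and $C$ is exceptional. By the cases already settled, $T$ is fully faithful on the stable subcategory generated by $P_i$ and $P_j$. So $TC$ is exceptional. The spectrum $\hom(T_l,TC)$ has base change $\one\otimes\hom(P_l,C)=0$, and hence vanishes by Lemma~\ref{lem:spheres}(ii). Composition with $P_a$ and $T_a$ therefore identifies $\theta_{l,j}$ with $\theta_{l,i}$, which completes the induction.

\emph{The functor $T$ is essentially surjective.} The first two steps also give $F^{-1}\cong L'\otimes T'$ for a fully faithful $T'\colon\Sp^{Q'}\to\Sp^Q$ with perfect values. Each $TT'P'_j$ is exceptional, and its base change is $(L\otimes L')^{-1}\otimes P'_j$. By Lemma~\ref{lem:spheres}(iii) it is a suspension of $P'_j$. The essential image of $T$ thus contains the generators $P'_j$. It is closed under colimits and desuspensions, so it is all of $\Sp^{Q'}$.
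\end{proof}

\begin{lem}\label{lem:unique}
Let $Q$ be a tree, let $\V\ne0$, and let $L\in\Pic(\V)$ and $T\in\Pic_{\Sp}(Q)$ satisfy $L\otimes T\cong\id$. Then $T\cong\Sigma^m$ and $L\cong\Sigma^{-m}\one$ for some $m\in\lZ$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:spheres}(iii), $T_i\cong\Sigma^{m_i}P_i$ for integers $m_i$. For an arrow $a\colon i\to j$ we have $\lS\cong\hom(T_j,T_i)\cong\Sigma^{m_i-m_j}\lS$. Hence all $m_i$ have a common value $m$, and $T_a$ corresponds to $\pm\Sigma^mP_a$. Since $Q$ is a tree, the signs can be absorbed into the isomorphisms $T_i\cong\Sigma^mP_i$. So $T\cong\Sigma^m$ by (F). Evaluating $\Sigma^mL\otimes P_i\cong P_i$ at $i$ gives the assertion about $L$.
\end{proof}

For a group $G$, let $C(\Spec R,G)$ be the group of locally constant functions $\Spec R\to G$. Such a function takes finitely many values. Hence an element of $C(\Spec R,\Pic_{\Sp}(Q))$ defines an invertible bimodule over $\V$, one factor at a time.

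\begin{thm}\label{thm:picard}
Assume that either
\begin{itemize}
\item $Q,Q'$ are Dynkin quivers and $\V$ is any coefficient category, or
\item $Q,Q'$ are trees and $\V=\Mod_A$ for a connective $\mathbb{E}_\infty$-ring $A$.
\end{itemize}
Then every $\V$-linear equivalence $\V^Q\to\V^{Q'}$ is locally of the form $L\otimes T$, with $L$ invertible and $T\in\Pic_{\Sp}(Q',Q)$. Moreover, the maps $m\mapsto(\Sigma^{-m}\one,\Sigma^m)$ and $(L,T)\mapsto L\otimes T$ define an exact sequence of groups
\[
1\to C(\Spec R,\lZ)\to\Pic(\V)\times C(\Spec R,\Pic_{\Sp}(Q))\to\Pic_\V(Q)\to1 .
\]
For connected $\V$ this is the isomorphism \eqref{eq:main}.
\end{thm}
\begin{proof}
Apply Proposition~\ref{prop:transjective} to the equivalence and to its inverse, and then apply Proposition~\ref{prop:descent} to each nonzero factor. This proves the first assertion and exactness on the right. The map $(L,T)\mapsto L\otimes T$ is a homomorphism because $\V$-linear functors commute with $L\otimes-$. Exactness in the middle follows from Lemma~\ref{lem:unique}, applied to the factors on which $T$ is constant. The first map is injective since $\Sigma$ has infinite order in $\Pic_{\Sp}(Q)$.
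\end{proof}

\begin{cor}\label{cor:iso}
For all trees $Q,Q'$ and every field $k$, base change
\[
k\otimes-\colon\Pic_{\Sp}(Q',Q)\to\Pic_k(Q',Q)
\]
is bijective. Thus the spectral and the derived Picard groupoids of trees are isomorphic.
\end{cor}
\begin{proof}
The invertible objects of $\D(k)$ are the suspensions of $k$, so the map is surjective by Theorem~\ref{thm:picard}. If $T$ and $T'$ have the same image, then Lemma~\ref{lem:unique} gives $T^{-1}T'\cong\Sigma^m$ with $\Sigma^{-m}k\cong k$. Hence $m=0$.
\end{proof}

\begin{eg}
Let $Q$ be of type $A_n$ with $n\geq2$. By \cite[Theorem~4.1]{MY01} and Corollary~\ref{cor:iso}, $\Pic_{\Sp}(Q)$ is the abelian group generated by $\Sigma$ and $\tau$ with the relation $\tau^{n+1}=\Sigma^{-2}$. For any connected $\V$, the group $\Pic_\V(Q)$ is therefore obtained from the abelian group $\Pic(\V)$ by adjoining an $(n+1)$-st root of $\Sigma^{-2}\one$. For instance, the Picard group of real $K$-theory is cyclic of order $8$ and generated by $\Sigma KO$ (see \cite{MS16}). It follows that $\Pic_{KO}(A_2)\cong\lZ/24$.
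\end{eg}

\section{Acyclic quivers over connective ring spectra}\label{sec:acyclic}

When the underlying graph has cycles, rescaling the arrows produces invertible bimodules which depend on the coefficients. We show in this section that, over a connective ring spectrum, only $\pi_0$ contributes.

\begin{thm}\label{thm:connective}
Let $Q,Q'$ be quivers, let $A$ be a connective $\mathbb{E}_\infty$-ring, and let $A_0=\pi_0A$. Then base change $\Pic_A(Q',Q)\to\Pic_{A_0}(Q',Q)$ is bijective. In particular, $\Pic_{\Sp}(Q)\cong\Pic_\lZ(Q)$.
\end{thm}
\begin{proof}
Let $S$ be an invertible bimodule over $A_0$. A \emph{lift} of $S_i$ is a perfect object of $\Mod_A^{Q'}$ together with an isomorphism from its base change to $S_i$. A lift of $S$ is a bimodule over $A$ with perfect values whose base change is identified with $S$. If $X$ and $Y$ are lifts of $S_j$ and $S_i$, then
\[
A_0\otimes_A\hom(X,Y)\cong\hom(S_j,S_i)\cong\hom(P_j,P_i)
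\]
is a free $A_0$-module in degree zero. By (N1), base change is therefore a bijection
\begin{equation}\label{eq:rigid}
[X,Y]\xrightarrow{\ \cong\ }[S_j,S_i].
\end{equation}

Any two lifts $T,T'$ of $S$ are isomorphic. Indeed, by \eqref{eq:rigid} the identity of $S_i$ lifts to a map $T_i\to T'_i$, and these maps commute with the arrows up to homotopy. Their cofibers are perfect and have zero base change, so they vanish by (N1). Now (F) gives $T\cong T'$. This proves injectivity.

Next we construct a lift of $S$. Decompositions of $\Mod_A$ and of $\D(A_0)$ correspond to each other, so we may work locally. By Proposition~\ref{prop:transjective} we may assume that $S_i\cong L_i\otimes M'_{t_i}$ with $L_i$ invertible in $\D(A_0)$. Locally, $L_i$ is a suspension of a finitely generated projective module \cite{Fau03}. Such a module is the base change of a retract of a finite free $A$-module \cite[\S7.2.2]{HA}. Hence each $S_i$ has a lift. The maps $S_a$ lift by \eqref{eq:rigid}, and (F) yields a lift $T$ of $S$.

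Finally, let $T'$ be a lift of $S^{-1}$. Then $T'T$ and $TT'$ are lifts of identity bimodules. By the uniqueness of lifts they are isomorphic to identities, and so $T$ is invertible.
\end{proof}

The spectral Picard group can also be described explicitly. Let $\Gamma_Q$ be the union of the components in (C4), for $k=\lC$. It is the repetitive quiver of $Q\op$ if $Q$ is Dynkin, and a disjoint union of $\lZ$ copies of that quiver otherwise \cite{Hap88}. Following \cite{MY01}, let $G_Q$ be the group of permutations of the vertices of $\Gamma_Q$ which preserve the numbers of arrows and commute with $\tau$ and $\Sigma$. Let $O_Q$ be the group of ring automorphisms of the integral path algebra which fix all vertex idempotents $e_i$, modulo conjugation by the units $\sum_i\pm e_i$.

In the next corollary, the realization of symmetries of $\Gamma_Q$ by spectral bimodules is due to S\'anchez \cite{San25}; we recall a short argument. The new point is the determination of the kernel.

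\begin{cor}\label{cor:explicit}
For every quiver $Q$ there is an exact sequence
\[
1\to O_Q\to\Pic_{\Sp}(Q)\to G_Q\to1 .
\]
For a tree, $O_Q$ is trivial and $\Pic_{\Sp}(Q)\cong G_Q$.
\end{cor}
\begin{proof}
By (C4), the action of $\lC\otimes T$ on $\Gamma_Q$ defines a homomorphism to $G_Q$. An element of $G_Q$ is determined by its values on the projectives. By Lemma~\ref{lem:spheres}(iii), the kernel therefore consists of the $T$ with $T_i\cong P_i$ for all $i$.

The full subcategory of the homotopy category of $\Sp^Q$ on the $P_i$ is the $\lZ$-linear path category of $Q\op$. By (F), a bimodule with values $P_i$ is given by a $\lZ$-linear endofunctor of this category which fixes the objects. Every $\hom(P_j,P_i)$ is a finite sum of copies of $\lS$, so the bimodule is invertible if and only if this endofunctor is an automorphism. Again by (F), two such bimodules are isomorphic if and only if the endofunctors are conjugate under $\prod_i\operatorname{Aut}(P_i)=\{\pm1\}^n$. Thus the kernel is $O_Q$. For a tree, the automorphisms in question only change the signs of arrows, and all such changes are conjugations.

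An element $g\in G_Q$ carries the section of $\Gamma_Q$ formed by the projectives to a section of some component. Any two sections of a repetitive quiver are connected by reflections at sinks and sources, and these moves are realized by reflection functors \cite[\S I.5]{Hap88}. So there is a composite $\Theta\colon\Sp^{Q''}\to\Sp^Q$ of reflection functors, their inverses and suspensions such that $\lC\otimes\Theta$ sends the projectives to the objects $g(P_i)$. Since $g$ preserves the numbers of arrows, the resulting bijection of vertices extends to an isomorphism $Q\cong Q''$. Composing with it gives a preimage of $g$.
\end{proof}

\begin{rmk}
For the quiver with two vertices and $r\ge2$ parallel arrows, $O_Q=\mathrm{GL}_r(\lZ)/\{\pm1\}$. More generally, Corollary~\ref{cor:explicit} shows that $\Pic_{\Sp}(Q)$ is always countable. If $Q$ is not a tree, then multiplying one arrow of a cycle by the elements of $\lC^\times$ gives pairwise non-isomorphic invertible bimodules over $\lC$. Hence \eqref{eq:compare} is an isomorphism for all fields if and only if $Q$ is a tree.
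\end{rmk}

\section{Necessity of the Dynkin condition}\label{sec:sharp}

We end by showing that the results for arbitrary coefficients characterize Dynkin quivers. The counterexample is an infinite power of the Coxeter functor. It lives in an ultraproduct of stable $\infty$-categories, a construction for which we refer to Barthel--Schlank--Stapleton \cite{BSS20}.

\begin{thm}\label{thm:sharp}
The following are equivalent for a quiver $Q$.
\begin{enumerate}
\item The quiver $Q$ is Dynkin.
\item For every connected $\V$, each exceptional object of $\V^Q$ has the form $L\otimes E$, with $L\in\Pic(\V)$ and $E\in\Sp^Q$ exceptional.
\item For every connected $\V$, the map $\Pic(\V)\times\Pic_{\Sp}(Q)\to\Pic_\V(Q)$ is surjective.
\end{enumerate}
\end{thm}
\begin{proof}
Theorems~\ref{thm:gabriel} and~\ref{thm:picard} show that (i) implies (ii) and (iii). Suppose that $Q$ is not Dynkin. Choose a field $k$ and a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$, and put
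\[
\mathcal K=\operatorname*{colim}_{J\in\mathcal U}\ \prod_{m\in J}\operatorname{Perf}(k),\qquad\V=\operatorname{Ind}(\mathcal K).
\]
The homotopy category of $\mathcal K$ is the ultrapower of $D^b(k)$. In particular, it is idempotent complete, and $R$ is an ultrapower of $k$. So $R$ is a field and $\V$ is connected. The unit of $\V$ is compact, so every invertible object lies in $\mathcal K$. It is represented by a sequence of suspensions of $k$.

Consider the equivalences $F_m=\Psi_{1+mn}^{-1}$ of $\D(k)^Q$. Their bimodules define a bimodule $F$ over $\V$ with values in $\mathcal K$, and so do their inverses. A coend over $Q$ is a finite colimit, so the composition of such bimodules can be computed for each $m$ separately. Hence $F$ is invertible, and $FP_{v_1}$ is exceptional. This representation is given by the sequence $(k\otimes M_{1+mn})_m$.

Suppose that $FP_{v_1}\cong L\otimes E$ with $L$ invertible and $E\in\Sp^Q$ perfect. For $\mathcal U$-almost all $m$, the values of $k\otimes M_{1+mn}$ are then suspensions of the values of $k\otimes E$. Infinitely many of the modules $k\otimes M_{1+mn}$ would thus have the same dimension vector, contradicting (C3). So $FP_{v_1}$ violates (ii), and $F$ violates (iii).
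\end{proof}

\end{document}
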